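\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\SL}{SL}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\w}{\wedge}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathrm{G}_2}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\uom}{\underline{\omega}}

\begin{document}

\title{The zeroth order estimate for the hypersymplectic flow:\\ symmetries and heat kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that, along the $\G$ Laplacian flow on a compact manifold, the maximal length of any vector field preserving the $\G$-structure is non-increasing. This solves the problem of the zeroth order estimate for the hypersymplectic flow on compact $4$-manifolds: the matrix $Q$ of wedge products of the three symplectic forms stays uniformly bounded, for all initial data and for as long as the flow exists. Such a bound was previously known under assumptions of smallness, of symmetry or of bounded torsion. We deduce (i) an unconditional, scale-invariant integral estimate for $\dd Q$, (ii) that the flow continues past a given time if and only if its scalar heat kernels satisfy a uniform Poincar\'e inequality. We do not prove long-time existence.
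\end{abstract}

\section{Introduction}

A \emph{hypersymplectic structure} on a $4$-manifold $X$ is a triple $\uom=(\omega_1,\omega_2,\omega_3)$ of closed $2$-forms, every non-trivial linear combination of which is symplectic. It determines a metric $g$, with volume form $\mu$, and a positive definite symmetric matrix-valued function $Q$, satisfying
\[
\omega_i\w\omega_j=2Q_{ij}\,\mu,\qquad \det Q=1 .
\]
If $Q$ is constant then $g$ is hyperk\"ahler. Donaldson \cite{Don} conjectured that on a compact manifold every such triple can be deformed, within its cohomology classes, to one with constant $Q$. A proof has recently been announced in \cite{OAI}.

There is a canonical candidate for this deformation: the \emph{hypersymplectic flow} of Fine and Yao \cite{FY1},
\begin{equation}\label{flow.eq}
\frac{\partial\uom}{\partial t}=\dd\big(Q\,\dd^*(Q^{-1}\uom)\big).
\end{equation}
It is the reduction to $X$ of the Laplacian flow of closed $\G$-structures on $X\times T^3$. The hope expressed in \cite{FY1,FY2,FHY} is that it exists for all time and converges, modulo diffeomorphisms, to a hyperk\"ahler triple.

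\paragraph{The zeroth order estimate.} The most basic way for the flow to fail is that the triple stops being definite, so that some combination of the $\omega_i$ degenerates relative to the others. This means that $Q$ becomes unbounded. For the K\"ahler--Ricci flow on a Calabi--Yau manifold the analogous bound, on the volume form, is an immediate consequence of the maximum principle and is the starting point for all other estimates. For \eqref{flow.eq} it has been missing.

The difficulty is that $Q$ evolves by the harmonic map heat flow plus a forcing term, quadratic in the torsion, which is of the same order as $|\dd Q|^2$ and has no sign. To our knowledge, bounds on $Q$ were available in three situations.
\begin{itemize}
\item The torsion is assumed to stay bounded, and time is finite \cite{FY1}.
\item The initial data is close to being orthonormal, specifically $\Tr Q<2^{5/3}$ \cite{FY2}. Recall that $\Tr Q\geq 3$ always, and that $2^{5/3}\approx 3.17$.
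\item The initial data is highly symmetric, as for the $T^3$-invariant triples on $T^4$ of \cite{HWY,FHY}.
\end{itemize}
The main goal of this paper is to prove the estimate with no assumptions at all.

\paragraph{Results on the Laplacian flow.} The reason for the estimate turns out to be $7$-dimensional. The entries of $Q$ are the inner products of the vector fields generating $T^3$, and we prove the following general fact, cf.~Theorem \ref{killing.thm}.
\begin{itemize}
\item Along any Laplacian flow on a compact $7$-manifold, if a vector field $V$ preserves the $\G$-structure then $\max|V|$ is non-increasing.
\end{itemize}
For Killing fields under Ricci flow this is Bochner's formula. The Laplacian flow differs from Ricci flow by torsion terms which can stretch $V$. However, the fact that $V$ preserves a closed $3$-form forces $\nabla V$ to be large in precisely that case, and the two effects balance.

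\paragraph{Results on the hypersymplectic flow.} Let $\uom(t)$ be any solution of \eqref{flow.eq} on a compact $4$-manifold. We prove the following.
\begin{itemize}
\item If $Q\leq A$ at time $0$, for a constant matrix $A$, then
\[
(\det A)^{-1}A\leq Q\leq A
\]
for as long as the flow exists, cf.~Theorem \ref{C0.thm}.
\item For every conjugate heat kernel $\nu_s$ of the evolving metric,
\[
\int\!\!\int_X|\dd Q|^2_Q\,\dd\nu_s\,\dd s\leq C,
\]
where $C$ depends only on the initial $C^0$ norm of $Q$, cf.~Theorem \ref{kato.thm}. This estimate is invariant under parabolic rescaling and uniform in time.
\item The flow continues past a finite time if and only if the measures $\nu_s$ satisfy a uniform Poincar\'e inequality, cf.~Theorem \ref{extension.thm}.
\end{itemize}
The Poincar\'e inequality in question is a statement about the linear, scalar heat equation. It holds along every Ricci flow \cite{HN}.

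\paragraph{Open problems.} We do not prove that the flow exists for all time: we have not been able to establish the Poincar\'e inequality in general. By Theorem \ref{extension.thm} that is the only remaining obstacle. Convergence as $t\to\infty$ is a further question, which we do not address.

\paragraph{Relation to previous literature.} We use three results on the flows as input: the evolution equation for the metric in the form given by Lotay--Wei \cite{LW}, and the Bochner inequality and extension theorem of Fine--Yao \cite{FY1,FY2}. All are stated in Section \ref{s:review}. The first two are combined with a first order identity for symmetries, Lemma \ref{closed.lem}. That identity is equivalent to the harmonicity of $V\lrcorner\varphi$, which was exploited by Podest\`a--Raffero \cite{PR} in their study of automorphism groups. The Laplacian flow with a circle symmetry was studied by Fowdar \cite{Fow}.

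The use of convex functions on the target to control a system with quadratic gradient terms goes back to the theory of harmonic maps \cite{HKW,Ken}. The proof of Proposition \ref{poincare.prop} is the Bakry--\'Emery semigroup argument, as applied to Ricci flow by Hein--Naber \cite{HN}. We make no use of \cite{OAI}.

\paragraph{Summary.} The paper is organised as follows.
\begin{itemize}
\item In \S\ref{s:review} we review the two flows and fix notation.
\item In \S\ref{s:symmetries} we prove the maximum principle for symmetries.
\item In \S\ref{s:C0} we deduce the zeroth order estimate.
\item In \S\ref{s:gradient} we construct subsolutions of the heat equation out of $Q$ and prove the estimate for $\dd Q$.
\item In \S\ref{s:singularities} we characterize finite-time singularities.
\end{itemize}

\section{Review of the Laplacian and hypersymplectic flows}\label{s:review}

All manifolds are compact, connected and without boundary. Differential forms are normed so that $e^1\w\dots\w e^k$ has length $1$ when the $e^i$ are orthonormal. We write
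\[
\Box=\frac{\partial}{\partial t}-\Delta
\]
for the heat operator on functions, defined by the evolving metric.

\subsection{Closed $\G$-structures}

Let $\varphi$ be a closed $\G$-structure on $M^7$, with metric $g_\varphi$, and set $\psi=*\varphi$. We refer to \cite{Bry} for the following standard facts. For all tangent vectors $Y,Z$,
\begin{equation}\label{cross.eq}
|Y\lrcorner\varphi|^2=3|Y|^2,\qquad |Z\lrcorner Y\lrcorner\varphi|=|Y\w Z|,
\end{equation}
\begin{equation}\label{star.eq}
*(Y\lrcorner\varphi)=Y^\flat\w\psi=\pm\tfrac12\,(Y\lrcorner\varphi)\w\varphi .
\end{equation}
The sign in \eqref{star.eq} is fixed by the orientation convention and will play no role. The \emph{torsion} of $\varphi$ is the $2$-form $\tau=\dd^*\varphi$. It satisfies $\dd\psi=-*\tau$ and lies in $\Lambda^2_{14}$, that is,
\begin{equation}\label{14.eq}
\langle\tau,Y\lrcorner\varphi\rangle=0\quad\text{for all }Y.
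\end{equation}

The \emph{Laplacian flow} is $\partial_t\varphi=\dd\tau$. It has a unique short-time solution for any closed initial data \cite{BX}. The metric and volume form evolve by
\begin{equation}\label{metric.eq}
\frac{\partial g_\varphi}{\partial t}=-2\Ric+S,\qquad S(Y,Y)=|Y\lrcorner\tau|^2-\tfrac13|\tau|^2|Y|^2,\qquad \frac{\partial\vol}{\partial t}=\tfrac13|\tau|^2\vol .
\end{equation}
The first formula is \cite[equation (3.6)]{LW}. There it is written in terms of the tensor $\mathbf{T}=-\frac12\tau$, whose squared tensor norm is $|\mathbf{T}|^2=\frac12|\tau|^2$.

\subsection{Hypersymplectic structures}

Given a hypersymplectic structure $\uom$ on $X$, the $3$-form
\[
\varphi=\dd\theta^1\w\dd\theta^2\w\dd\theta^3-\sum_i\dd\theta^i\w\omega_i
\]
is a closed $\G$-structure on $X\times T^3$. The following facts are proved in \cite{FY1}. The forms $\omega_i$ are self-dual for $g$, with $\langle\omega_i,\omega_j\rangle=2Q_{ij}$, and
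\begin{equation}\label{reduction.eq}
g_\varphi=g+\sum_{i,j}Q_{ij}\,\dd\theta^i\dd\theta^j,\qquad \tau=\sum_i\dd\theta^i\w\tau_i,
\end{equation}
where
\begin{equation}\label{taui.eq}
\tau_i=\sum_{k,l}Q_{ik}\,\dd^*(Q^{kl}\omega_l)=\sum_{j,l}Q^{jl}*(\dd Q_{ij}\w\omega_l).
\end{equation}
The Laplacian flow of $\varphi$ is equivalent to \eqref{flow.eq}. Since $\det Q=1$, the Laplacians of $g_\varphi$ and $g$ agree on functions on $X$. We set
\[
\cT=|\tau|^2=\sum_{i,j}Q^{ij}\langle\tau_i,\tau_j\rangle,\qquad q=|\dd Q|^2_Q=\sum_{i,j,k,l}Q^{ij}Q^{kl}\langle\dd Q_{jk},\dd Q_{li}\rangle .
\]

Replacing $\uom$ with $C\uom$, for a constant $C\in\SL(3,\R)$, takes solutions of \eqref{flow.eq} to solutions. It changes $Q$ into $CQC^{t}$ and leaves $g$, $\cT$ and $q$ unchanged. We can thus always assume that $Q$ is diagonal at a given point. If its eigenvalues there are $\lambda_1,\lambda_2,\lambda_3$, we write
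\[
P_{ij}=\frac{\dd Q_{ij}}{\sqrt{\lambda_i\lambda_j}},\qquad\text{so that}\quad q=\sum_{i,j}|P_{ij}|^2 .
\]
As $\omega_l$ is self-dual, $|\alpha\w\omega_l|=\sqrt{\lambda_l}\,|\alpha|$ for any $1$-form $\alpha$. Hence \eqref{taui.eq} gives
\begin{equation}\label{taubound.eq}
|\tau_i|\leq\sqrt{\lambda_i}\,\sum_j|P_{ij}|,\qquad \cT\leq 3q .
\end{equation}

We will need two results of Fine and Yao, though not before \S\ref{s:singularities}.

\begin{thm}[{\cite[Theorem 1.3]{FY1}}]\label{FY.thm}
Let $\uom(t)$ solve \eqref{flow.eq} on $[0,T)$, with $T<\infty$. If $\cT$ is bounded on $X\times[0,T)$ then the flow extends past $T$.
\end{thm}

\begin{prop}[{\cite{FY1}, cf.~\cite[\S3.1]{FY2}}]\label{bochner.prop}
There is a universal constant $C_0>0$ such that $\Box q\leq C_0q^2$ along \eqref{flow.eq}.
\end{prop}

The inequality in \cite{FY2} has on its right-hand side two non-positive terms and the term $C(\Tr Q)^{19}|\mathbf{T}|^2q$, with $C$ universal. To obtain the form above, use the action of $\SL(3,\R)$ to make $Q$ the identity at the given point and apply \eqref{taubound.eq}.

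\section{Symmetries along the Laplacian flow}\label{s:symmetries}

We call a vector field $V$ a \emph{symmetry} of $\varphi$ if $\mathcal{L}_V\varphi=0$. Symmetries are Killing fields. By uniqueness, a symmetry of the initial data is a symmetry of the Laplacian flow at all times.

\subsection{Linear algebra}

Fix a unit vector $n$. Any $2$-form $B$ can be written uniquely as
\begin{equation}\label{split.eq}
B=n^\flat\w\alpha+\beta,\qquad \alpha=n\lrcorner B,\qquad n\lrcorner\beta=0,
\end{equation}
and then $|B|^2=|\alpha|^2+|\beta|^2$. For $Y\perp n$ set $JY=n\lrcorner Y\lrcorner\varphi$. By \eqref{cross.eq}, $J$ is an isometry from $n^\perp$ onto the space of $1$-forms annihilating $n$.

\begin{lem}\label{algebra.lem}
For any $2$-form $B$ as in \eqref{split.eq} and any unit vector $Y\perp n$,
\[
\big|\langle B,Y\lrcorner\varphi\rangle-\langle\alpha,JY\rangle\big|\leq\sqrt2\,|\beta| .
\]
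\end{lem}

\begin{proof}
Write $Y\lrcorner\varphi=n^\flat\w JY+\gamma$ as in \eqref{split.eq}. By \eqref{cross.eq} we have $|\gamma|^2=3-1=2$. The left-hand side is $|\langle\beta,\gamma\rangle|$.
\end{proof}

We will apply this lemma to two different $2$-forms. The first is the torsion, for which it gives a well-known bound.

\begin{lem}\label{torsion.lem}
For every vector $V$ we have $|V\lrcorner\tau|^2\leq\frac23|\tau|^2|V|^2$. Consequently $S(V,V)\leq\frac12|V\lrcorner\tau|^2$.
\end{lem}

\begin{proof}
We may assume $V=n$ is a unit vector. Decompose $B=\tau$ as in \eqref{split.eq} and choose $Y$ so that $\langle\alpha,JY\rangle=|\alpha|$. By \eqref{14.eq} and Lemma \ref{algebra.lem}, $|\alpha|\leq\sqrt2|\beta|$, so $|\tau|^2\geq\frac32|\alpha|^2$. The bound on $S$ now follows from \eqref{metric.eq}.
\end{proof}

\subsection{The covariant derivative of a symmetry}

The second $2$-form is $\dd V^\flat$. The next lemma shows that its component in $\Lambda^2_7$ is determined by the torsion.

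\begin{lem}\label{closed.lem}
Let $V$ be a symmetry of a closed $\G$-structure. Then, for all $Y$,
\[
|\langle\dd V^\flat,Y\lrcorner\varphi\rangle|=|\tau(V,Y)| .
\]
\end{lem}

\begin{proof}
By Cartan's formula $V\lrcorner\varphi$ is closed. Hence so is $(V\lrcorner\varphi)\w\varphi$, and by \eqref{star.eq} so is $V^\flat\w\psi$. This means that
\[
\dd V^\flat\w\psi=V^\flat\w\dd\psi=-V^\flat\w*\tau .
\]
Now wedge with $Y^\flat$. By \eqref{star.eq} the left-hand side becomes $\langle\dd V^\flat,Y\lrcorner\varphi\rangle\vol$, and the right-hand side becomes $\tau(V,Y)\vol$.
\end{proof}

We can now prove the key differential inequality.

\begin{prop}\label{key.prop}
Let $V$ be a symmetry of a solution of the Laplacian flow and set $f=|V|^2$. Wherever $f>0$,
\begin{equation}\label{key.eq}
\Box f\leq-\frac{|\dd f|^2}{f}+\frac{|V\lrcorner\tau|}{\sqrt f}\,|\dd f| .
\end{equation}
\end{prop}

\begin{proof}
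Set $B=\dd V^\flat$. Since $V$ is Killing, we have $V\lrcorner B=-\dd f$ and $2|\nabla V|^2=|B|^2$, and Bochner's formula reads
\[
\Delta f=|B|^2-2\Ric(V,V).
\]
The vector field $V$ is independent of time, so \eqref{metric.eq} gives $\partial_tf=-2\Ric(V,V)+S(V,V)$. The Ricci terms cancel:
\[
\Box f=-|B|^2+S(V,V).
\]
Decompose $B$ as in \eqref{split.eq}, with $n=V/|V|$. Then $|\alpha|=|\dd f|/\sqrt f$. Set $b=|V\lrcorner\tau|$. By Lemma \ref{torsion.lem},
\begin{equation}\label{middle.eq}
\Box f\leq-|\alpha|^2-|\beta|^2+\tfrac12b^2 .
\end{equation}
The $1$-form $V\lrcorner\tau$ annihilates $n$, so $b=\tau(V,Y)$ for some unit vector $Y\perp n$. Lemmas \ref{closed.lem} and \ref{algebra.lem} then give
\[
b\leq|\alpha|+\sqrt2\,|\beta| .
\]
If $b\geq|\alpha|$, it follows that
\[
\tfrac12b^2-|\beta|^2\leq\tfrac12b^2-\tfrac12(b-|\alpha|)^2\leq b|\alpha| .
\]
If $b\leq|\alpha|$, then $\frac12b^2-|\beta|^2\leq b|\alpha|$ trivially. In both cases \eqref{middle.eq} yields $\Box f\leq-|\alpha|^2+b|\alpha|$, which is \eqref{key.eq}.
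\end{proof}

\subsection{The maximum principle}

\begin{thm}\label{killing.thm}
Let $\varphi(t)$, $t\in[0,T)$, solve the Laplacian flow on a compact $7$-manifold $M$, and let $V$ be a symmetry of $\varphi(0)$. Then $\max_M|V|_{g_{\varphi(t)}}$ is a non-increasing function of $t$.
\end{thm}

\begin{proof}
Fix $t_0\in[0,T)$ and $\epsilon>0$, and let $m$ be the maximum of $f=|V|^2$ at time $t_0$. Suppose that $f$ reaches the value $m+\epsilon(1+t-t_0)$ at some later time $t$. At the first such time, and at a point where this happens,
\[
f>0,\qquad \dd f=0,\qquad \Delta f\leq0,\qquad \partial_tf\geq\epsilon .
\]
Thus $\Box f\geq\epsilon$ there, whereas \eqref{key.eq} gives $\Box f\leq0$. This is a contradiction. Now let $\epsilon\to0$.
\end{proof}

In some situations the upper bound implies a lower bound.

\begin{cor}\label{gram.cor}
Let $V_1,V_2,V_3$ be commuting symmetries of $\varphi(0)$, and let $G_{ij}=g_{\varphi(t)}(V_i,V_j)$. Then $c=\varphi(V_1,V_2,V_3)$ is constant in space and time. If $G\leq A$ on $M$ at time $0$, for a constant positive definite matrix $A$, then for all $t\in[0,T)$
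\[
\frac{c^2}{\det A}\,A\leq G\leq A .
\]
\end{cor}

\begin{proof}
On forms invariant under the $V_i$, contraction with $V_i$ anticommutes with $\dd$, and it preserves invariance because the $V_i$ commute. Contracting $\dd\varphi=0$ with all three vector fields gives $\dd c=0$. Contracting $\partial_t\varphi=\dd\tau$ gives $\partial_tc=0$, since $\tau$ is only a $2$-form.

For each $v\in\R^3$, Theorem \ref{killing.thm} applied to $\sum_iv^iV_i$ shows that $G(v,v)\leq A(v,v)$ at all times. Thus the eigenvalues of $A^{-1}G$ lie in $[0,1]$. By \eqref{cross.eq} we have $|c|\leq|V_1\w V_2\w V_3|$, so the product of these eigenvalues is at least $c^2/\det A$. Hence so is each of them.
\end{proof}

\paragraph{Concluding remarks.} There is no room to spare in this argument. At a critical point of $f$, Lemma \ref{torsion.lem} bounds the bad term by $\frac12|V\lrcorner\tau|^2$, and Lemma \ref{closed.lem} provides a good term of exactly the same size. Both constants come from the $\sqrt2$ in Lemma \ref{algebra.lem}.

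It is also important to treat one vector field at a time. The last term in \eqref{key.eq} vanishes at the critical points of $|V|^2$, but in general not at those of a sum $\sum_i|V_i|^2$. This is why the estimate is not visible in the evolution equation of the trace.

\section{The zeroth order estimate}\label{s:C0}

\begin{thm}\label{C0.thm}
Let $\uom(t)$, $t\in[0,T)$, $T\leq\infty$, solve the hypersymplectic flow on a compact $4$-manifold $X$. Then, for every $v\in\R^3$, the function $t\mapsto\max_XQ(v,v)$ is non-increasing. If $A$ is a constant matrix such that $Q\leq A$ on $X$ at time $0$, then
\[
(\det A)^{-1}A\leq Q\leq A\qquad\text{on }X\times[0,T).
\]
\end{thm}

\begin{proof}
The vector fields $V_i=\partial/\partial\theta^i$ on $X\times T^3$ are commuting symmetries of $\varphi$. They satisfy $\varphi(V_1,V_2,V_3)=1$, and by \eqref{reduction.eq} their Gram matrix is $Q$. Apply Theorem \ref{killing.thm} and Corollary \ref{gram.cor}.
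\end{proof}

\begin{remark}
The cancellation can be checked directly in dimension $4$. At a point where $Q$ is the identity, the evolution equation for $Q$ in \cite{FY1} reads
\[
\Box Q_{11}=-\sum_j|P_{1j}|^2+|\tau_1|^2-\tfrac13\cT .
\]
There $\tau_i=\sum_jJ_jP_{ij}$, where the $J_j=*(\,\cdot\w\omega_j)$ satisfy the quaternionic relations. Since $P$ is symmetric and trace-free, $\sum_iJ_i\tau_i=0$, so $\cT\geq\frac32|\tau_1|^2$. If $P_{11}=0$ then also $|\tau_1|^2\leq2(|P_{12}|^2+|P_{13}|^2)$. Together these give $\Box Q_{11}\leq0$.
\end{remark}

One consequence is that, in a suitable gauge, the volume form stays uniformly equivalent to the initial one.

\begin{cor}\label{volume.cor}
In the setting of Theorem \ref{C0.thm}, there is an isotopy $\Phi_t$ of $X$, $t\in[0,T)$, such that $\Phi_t^*\omega_1(t)=\omega_1(0)$ and
\[
(\det A)^{-1}\mu(0)\leq\Phi_t^*\mu(t)\leq(\det A)\,\mu(0).
\]
\end{cor}

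\begin{proof}
The forms $\omega_1(t)$ are symplectic and $\partial_t\omega_1=\dd\tau_1$, so Moser's argument provides $\Phi_t$. We have $\omega_1^2=2Q_{11}\mu$, and $Q_{11}$ always lies between $A_{11}/\det A$ and $A_{11}$.
\end{proof}

\medskip
\noindent\textit{Notation.} From now on $\uom(t)$ is a solution of \eqref{flow.eq} on $X\times[0,T)$, and $\lambda\geq1$ is the maximum over $X$ of the largest eigenvalue of $Q$ at time $0$. By Theorem \ref{C0.thm}, at all times $Q$ takes values in the compact set
\[
\cK=\{B=B^t:\ \det B=1,\ \lambda^{-2}I\leq B\leq\lambda I\}.
\]
We denote by $C_1,C_2,\dots$ positive constants depending only on $\lambda$.

\section{The scale-invariant gradient estimate}\label{s:gradient}

\subsection{Subsolutions of the heat equation}

Set $\Lambda=\lambda^3$ and fix an integer $k\geq\Lambda^2+2$. For $B\in\cK$ define
\[
F_B(Q)=\Tr\big((B^{-1}Q)^k\big)-3 .
\]
If $Q\in\cK$, the eigenvalues of $B^{-1}Q$ lie in $[\Lambda^{-1},\Lambda]$ and have product $1$. Hence
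\begin{equation}\label{Fbounds.eq}
0\leq F_B(Q)\leq3\Lambda^k,\qquad F_B(Q)\leq C_1\sum_{i,j}(Q_{ij}-B_{ij})^2 .
\end{equation}
The second inequality holds because $F_B(Q)$ is a smooth non-negative function on pairs of positive matrices of determinant $1$, which vanishes on the diagonal, and $\cK$ is compact.

\begin{prop}\label{convex.prop}
For every $B\in\cK$ we have $\Box\big(F_B(Q)\big)\leq-\Lambda^{-k-2}\,q$.
\end{prop}

\begin{proof}
Fix a point of $X\times[0,T)$. Acting by $\SL(3,\R)$, we may assume that $B=I$ and that $Q$ is diagonal at this point, with eigenvalues $\lambda_i\in[\Lambda^{-1},\Lambda]$.

Apply Proposition \ref{key.prop} to $V=\partial/\partial\theta^i$, for which $f=Q_{ii}$ and $V\lrcorner\tau=\tau_i$. Using \eqref{taubound.eq} we find
\begin{equation}\label{Qii.eq}
\Box Q_{ii}\leq-\lambda_i|P_{ii}|^2+\sqrt{\lambda_i}\,|\tau_i|\,|P_{ii}|\leq\lambda_i|P_{ii}|\sum_{j\neq i}|P_{ij}| .
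\end{equation}
Differentiating $\Tr(Q^k)$ twice gives
\[
\Box\Tr(Q^k)=k\sum_i\lambda_i^{k-1}\,\Box Q_{ii}-k\sum_{i,j}\Big(\sum_{m=1}^{k-1}\lambda_i^m\lambda_j^{k-m}\Big)|P_{ij}|^2 .
\]
For $i=j$ the inner sum equals $(k-1)\lambda_i^k$. For $i\neq j$ it is at least $\lambda_i^{k-1}\lambda_j\geq\Lambda^{-2}\lambda_i^k$. Substituting \eqref{Qii.eq}, we obtain
\[
\Box\Tr(Q^k)\leq k\sum_i\lambda_i^k\Big(\sum_{j\neq i}\big(|P_{ii}||P_{ij}|-\Lambda^{-2}|P_{ij}|^2\big)-(k-1)|P_{ii}|^2\Big).
\]
Now $|P_{ii}||P_{ij}|\leq\frac12\Lambda^2|P_{ii}|^2+\frac12\Lambda^{-2}|P_{ij}|^2$. There are two indices $j\neq i$, and $k-1\geq\Lambda^2+1$. Therefore
\[
\Box\Tr(Q^k)\leq-k\sum_i\lambda_i^k\Big(\tfrac12\Lambda^{-2}\sum_{j\neq i}|P_{ij}|^2+|P_{ii}|^2\Big)\leq-\tfrac k2\,\Lambda^{-k-2}\,q .
\]
The result follows since $k\geq2$.
\end{proof}

\subsection{Conjugate heat kernels}

For $x\in X$ and $0\leq s<t<T$, let $\nu_{x,t;s}$ be the \emph{conjugate heat kernel measure} of the family of metrics $g(t)$. This is the probability measure on $X$ such that $u(x,t)=\int u(\cdot,s)\,\dd\nu_{x,t;s}$ for every solution of $\Box u=0$. It has a smooth positive density, cf.~\cite{Gue}, and converges to $\delta_x$ as $s\to t$. For any smooth function $u$ on $X\times[0,T)$,
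\begin{equation}\label{duhamel.eq}
\frac{\dd}{\dd s}\int_Xu(\cdot,s)\,\dd\nu_{x,t;s}=\int_X\Box u(\cdot,s)\,\dd\nu_{x,t;s}.
\end{equation}
For a probability measure $\nu$ we write $\Var_\nu(u)=\int u^2\,\dd\nu-(\int u\,\dd\nu)^2$.

\begin{dfn}
For $0<r\leq t<T$, the \emph{energy} of the flow at $(x,t)$ on the time scale $r$ is
\[
E(x,t;r)=\int_{t-r}^t\int_Xq(\cdot,s)\,\dd\nu_{x,t;s}\,\dd s .
\]
\end{dfn}

The energy is non-decreasing in $r$ and is invariant under parabolic rescaling of the flow.

\begin{thm}\label{kato.thm}
For every solution of the hypersymplectic flow on a compact $4$-manifold, and all $x\in X$ and $0<r\leq t<T$,
\begin{equation}\label{kato.eq}
E(x,t;r)\leq3\Lambda^{2k+2}.
\end{equation}
Moreover, setting $\nu=\nu_{x,t;t-r}$,
\begin{equation}\label{var.eq}
E(x,t;r)\leq C_2\sum_{i,j}\Var_\nu\big(Q_{ij}(\cdot,t-r)\big).
\end{equation}
\end{thm}

\begin{proof}
Integrate \eqref{duhamel.eq} over $[t-r,t]$ with $u=F_B(Q)$. By Proposition \ref{convex.prop} and the fact that $F_B\geq0$,
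\[
\Lambda^{-k-2}E(x,t;r)\leq\int_XF_B\big(Q(y,t-r)\big)\,\dd\nu(y)
\]
for every $B\in\cK$. The first bound in \eqref{Fbounds.eq} gives \eqref{kato.eq}.

To prove \eqref{var.eq}, take $B=Q(y',t-r)$, use the second bound in \eqref{Fbounds.eq} and integrate with respect to $\dd\nu(y')$. The result follows from the identity $\iint(u(y)-u(y'))^2\,\dd\nu(y)\,\dd\nu(y')=2\Var_\nu(u)$.
\end{proof}

The same subsolutions also give a global estimate, whose right-hand side depends only on $\lambda$ and on the cohomology classes of the $\omega_i$.

\begin{prop}\label{total.prop}
We have
\[
\int_0^T\!\!\int_Xq\,\mu\,\dd t\leq\tfrac12\Lambda^{2k+2}\sum_i\int_X\omega_i^2 .
\]
\end{prop}

\begin{proof}
Let $F=F_I(Q)$ and let $\Vol(t)=\int_X\mu(t)$. By \eqref{metric.eq} we have $\partial_t\mu=\frac13\cT\mu$, so
\[
\frac{\dd}{\dd t}\int_XF\mu=\int_X\big(\Box F+\tfrac13\cT F\big)\mu\leq-\Lambda^{-k-2}\int_Xq\,\mu+3\Lambda^k\,\frac{\dd}{\dd t}\Vol(t).
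\]
Integrating from $0$ to $t$ and using \eqref{Fbounds.eq} gives
\[
\Lambda^{-k-2}\int_0^t\!\!\int_Xq\,\mu\,\dd s\leq3\Lambda^k\Vol(t).
\]
Finally, $\Tr Q\geq3$ implies $6\Vol(t)\leq\sum_i\int_X\omega_i^2$.
\end{proof}

\section{Finite-time singularities}\label{s:singularities}

\subsection{Small energy implies regularity}

Set $\epsilon_0=1/(4C_0)$, where $C_0$ is the universal constant of Proposition \ref{bochner.prop}.

\begin{lem}\label{eps.lem}
Let $0<2r\leq t_1<T$. Assume that $E(x,t;r)\leq\epsilon_0$ for all $x\in X$ and $t\in[t_1-r,t_1]$. Then $q\leq4\epsilon_0/r$ on $X$ at time $t_1$.
\end{lem}

\begin{proof}
Set $t_0=t_1-r$ and let $m$ be the maximum of $(t-t_0)\,q$ on $X\times[t_0,t_1]$. We may assume $m>0$. Let the maximum be attained at $(x,t)$ and set $d=t-t_0>0$.

On $X\times[t-\frac d2,t]$ we have $q\leq2m/d$, and hence $\Box q\leq(2C_0m/d)\,q$. By \eqref{duhamel.eq}, for every $s\in[t-\frac d2,t)$,
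\[
\frac md=q(x,t)\leq\int_Xq(\cdot,s)\,\dd\nu_{x,t;s}+\frac{2C_0m}{d}\,\epsilon_0 .
\]
Averaging over $s$ gives $m/d\leq2\epsilon_0/d+m/(2d)$. Thus $m\leq4\epsilon_0$.
\end{proof}

\subsection{The Poincar\'e inequality}

\begin{dfn}
The flow satisfies the \emph{Poincar\'e inequality} $\mathrm{P}(x,t;r;a)$ if, setting $\nu=\nu_{x,t;t-r}$,
\[
\Var_\nu(u)\leq a\,r\int_X|\dd u|^2_{g(t-r)}\,\dd\nu\qquad\text{for all }u\in C^\infty(X).
\]
\end{dfn}

Along a Ricci flow this inequality always holds with $a=2$, cf.~\cite{HN}. In our setting the same argument gives the following.

\begin{prop}\label{poincare.prop}
Let $\Theta(s)=\max_X\cT(\cdot,s)$. Then $\mathrm{P}(x,t;r;a)$ holds with
\[
a=\frac2r\int_{t-r}^t\exp\Big(\frac13\int_{t-r}^s\Theta(s')\,\dd s'\Big)\dd s .
\]
\end{prop}

\begin{proof}
Extend $u$ to the solution of $\Box u=0$ with the given values at time $t-r$, and view it as a function on $X\times T^3$. Bochner's formula and \eqref{metric.eq} give
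\[
\Box|\dd u|^2=-2|\nabla^2u|^2-S(\nabla u,\nabla u)\leq\tfrac13\cT\,|\dd u|^2 .
\]
By \eqref{duhamel.eq}, the function $h(s)=\int_X|\dd u|^2\,\dd\nu_{x,t;s}$ therefore satisfies $h'\leq\frac13\Theta h$. On the other hand $\Box(u^2)=-2|\dd u|^2$, so \eqref{duhamel.eq} also shows that
\[
\Var_\nu\big(u(\cdot,t-r)\big)=2\int_{t-r}^th(s)\,\dd s .
\]
The result follows.
\end{proof}

In the other direction, a Poincar\'e inequality forces the energy to decay on small scales.

\begin{lem}\label{decay.lem}
Fix $(x,t)$ and $0<r_0\leq t$. Assume that $\mathrm{P}(x,t;r;a(r))$ holds for all $r\in(0,r_0]$, where $a$ is a positive continuous function. Then, for all such $r$,
\[
E(x,t;r)\leq3\Lambda^{2k+2}\exp\Big(-\frac1{C_3}\int_r^{r_0}\frac{\dd\rho}{\rho\,a(\rho)}\Big).
\]
\end{lem}

\begin{proof}
Write $E(r)=E(x,t;r)$, so that $E'(r)=\int_Xq(\cdot,t-r)\,\dd\nu_{x,t;t-r}$. Since $Q\leq\lambda I$, we have $\sum_{i,j}|\dd Q_{ij}|^2\leq\lambda^2q$. Applying the Poincar\'e inequality to each $Q_{ij}$ in \eqref{var.eq} thus gives
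\[
E(r)\leq C_3\,r\,a(r)\,E'(r),\qquad C_3=\lambda^2C_2 .
\]
Integrate this differential inequality from $r$ to $r_0$, and bound $E(r_0)$ by \eqref{kato.eq}.
\end{proof}

\subsection{The extension theorem}

\begin{thm}\label{extension.thm}
Let $\uom(t)$ solve the hypersymplectic flow on $X\times[0,T)$, with $X$ compact and $T<\infty$. The following are equivalent.
\begin{itemize}
\item[(a)] The flow extends past $T$.
\item[(b)] There is a constant $a$ such that $\mathrm{P}(x,t;r;a)$ holds for all $x\in X$ and $0<r\leq t<T$.
\item[(c)] There are $r_0\in(0,T/2]$ and a positive continuous function $a$ on $(0,r_0]$, with
\[
\int_0^{r_0}\frac{\dd r}{r\,a(r)}=\infty,
\]
such that $\mathrm{P}(x,t;r;a(r))$ holds for all $x\in X$, $t\in[T-r_0,T)$ and $r\in(0,r_0]$.
\item[(d)] There is $r\in(0,T)$ such that $E(x,t;r)\leq\epsilon_0$ for all $x\in X$ and all $t<T$ sufficiently close to $T$.
\end{itemize}
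\end{thm}

\begin{proof}
If the flow extends then $\cT$ is bounded, so Proposition \ref{poincare.prop} shows that (a) implies (b). It is clear that (b) implies (c), and (c) implies (d) by Lemma \ref{decay.lem}.

Assume (d). Since $E$ is monotone in $r$, we may decrease $r$ so that the bound holds for all $t\in[T-2r,T)$, with $3r\leq T$. Lemma \ref{eps.lem} then bounds $q$ on $X\times[T-r,T)$. By \eqref{taubound.eq}, $\cT$ is bounded on $X\times[0,T)$, so the flow extends by Theorem \ref{FY.thm}.
\end{proof}

When the Poincar\'e constant is uniform we also obtain a pointwise estimate. It depends on the initial data only through the $C^0$ norm of $Q$, and it requires no smallness.

\begin{thm}\label{smoothing.thm}
Let $T\leq\infty$, and assume that $\mathrm{P}(x,t;r;a)$ holds for all $x\in X$ and $0<r\leq t<T$, with $a$ constant. Then
\[
|\dd Q|_Q^2\leq\frac{C}{t}\qquad\text{on }X\times(0,T),
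\]
where $C$ depends only on $\lambda$ and $a$.
\end{thm}

\begin{proof}
Lemma \ref{decay.lem}, with $r_0=t$, gives $E(x,t;r)\leq3\Lambda^{2k+2}(r/t)^{1/(aC_3)}$. Choose $\delta\in(0,\frac12]$ such that $3\Lambda^{2k+2}(2\delta)^{1/(aC_3)}\leq\epsilon_0$. For any $t_1\in(0,T)$, Lemma \ref{eps.lem} then applies with $r=\delta t_1$ and gives $q\leq4\epsilon_0/(\delta t_1)$ at time $t_1$.
\end{proof}

\begin{remark}
Condition (c) can be verified in cases where the torsion is not even integrable in time. Suppose that $\Theta(s)\leq3\gamma/(T-s)$ near $T$, for some $\gamma\in(0,1)$. For $t-r\leq s<t<T$ in this range,
\[
\exp\Big(\frac13\int_{t-r}^s\Theta\Big)\leq\Big(\frac{T-t+r}{T-s}\Big)^{\gamma}\leq\Big(\frac{r}{t-s}\Big)^{\gamma}.
\]
Proposition \ref{poincare.prop} then gives the Poincar\'e inequality with $a=2/(1-\gamma)$, so the flow extends.
\end{remark}

\paragraph{Concluding remarks.} Theorems \ref{C0.thm}, \ref{kato.thm} and \ref{extension.thm} restrict what a finite-time singularity, if there is one, can look like. The triple stays uniformly definite up to the singular time. The energy stays bounded at all points and on all scales, and yet for every small $r$ it exceeds $\epsilon_0$ at times arbitrarily close to $T$.

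Let us compare \eqref{kato.eq} with \eqref{var.eq} at such a point $(x,t)$. The first shows that, on all but a bounded number of dyadic scales $\rho\in[r,t]$, the quantity $\rho\int q\,\dd\nu_{x,t;t-\rho}$ is small on average. The second shows that on all of these scales $Q$ has a definite variance with respect to $\nu_{x,t;t-\rho}$. In other words the heat kernel has a bottleneck, separating regions in which $Q$ takes different values. Proving long-time existence amounts to showing that hypersymplectic flows cannot develop such bottlenecks.

\begin{thebibliography}{99}

\bibitem{Bry} R.~L. Bryant, \emph{Some remarks on $\G$-structures}, Proceedings of G\"okova Geometry-Topology Conference 2005, 75--109.

\bibitem{BX} R.~L. Bryant and F.~Xu, \emph{Laplacian flow for closed $\G$-structures: short time behavior}, arXiv:1101.2004.

\bibitem{Don} S.~K. Donaldson, \emph{Two-forms on four-manifolds and elliptic equations}, Inspired by S.~S.~Chern, World Scientific, 2006, 153--172.

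\bibitem{FHY} J.~Fine, W.~He and C.~Yao, \emph{Convergence of the hypersymplectic flow on $T^4$ with $T^3$-symmetry}, J. London Math. Soc. \textbf{111} (2025), arXiv:2404.15016.

\bibitem{FY1} J.~Fine and C.~Yao, \emph{Hypersymplectic $4$-manifolds, the $\G$-Laplacian flow, and extension assuming bounded scalar curvature}, Duke Math. J. \textbf{167} (2018), 3533--3589, arXiv:1704.07620.

\bibitem{FY2} J.~Fine and C.~Yao, \emph{A report on the hypersymplectic flow}, Pure Appl. Math. Q. \textbf{15} (2019), 1219--1260, arXiv:2001.11755.

\bibitem{Fow} U.~Fowdar, \emph{$S^1$-invariant Laplacian flow}, arXiv:2007.05130.

\bibitem{Gue} C.~M. Guenther, \emph{The fundamental solution on manifolds with time-dependent metrics}, J. Geom. Anal. \textbf{12} (2002), 425--436.

\bibitem{HN} H.-J. Hein and A.~Naber, \emph{New logarithmic Sobolev inequalities and an $\epsilon$-regularity theorem for the Ricci flow}, Comm. Pure Appl. Math. \textbf{67} (2014), 1543--1561.

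\bibitem{HKW} S.~Hildebrandt, H.~Kaul and K.-O. Widman, \emph{An existence theorem for harmonic mappings of Riemannian manifolds}, Acta Math. \textbf{138} (1977), 1--16.

\bibitem{HWY} H.~Huang, Y.~Wang and C.~Yao, \emph{Cohomogeneity-one $\G$-Laplacian flow on the $7$-torus}, J. London Math. Soc. \textbf{98} (2018), 349--368, arXiv:1709.02149.

\bibitem{Ken} W.~S. Kendall, \emph{Probability, convexity, and harmonic maps with small image I: uniqueness and fine existence}, Proc. London Math. Soc. \textbf{61} (1990), 371--406.

\bibitem{LW} J.~D. Lotay and Y.~Wei, \emph{Laplacian flow for closed $\G$ structures: Shi-type estimates, uniqueness and compactness}, Geom. Funct. Anal. \textbf{27} (2017), 165--233.

\bibitem{OAI} OpenAI, \emph{Deforming hypersymplectic four-manifolds to hyperk\"ahler triples}, preprint, September 2026, github.com/openai/math.

\bibitem{PR} F.~Podest\`a and A.~Raffero, \emph{On the automorphism group of a closed $\G$-structure}, Q. J. Math. \textbf{70} (2019), 195--200.

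\end{thebibliography}

\end{document}
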